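\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\gal{\mathrm{Gal}}
\newcommand\tors{\mathrm{tors}}
\newcommand\ns{\mathrm{ns}}
\newcommand\dia[1]{\langle #1\rangle}
\newcommand\leg[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\title{Hecke Operators and Torsion of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an arbitrary modular curve, we prove a lower bound for the size of certain rational divisors without CM points. It involves only the level, the index of the congruence group, and the number of newforms having a central zero not forced by the functional equation. Assuming that this number is at most a fixed power $\theta<1/4$ of the index, we deduce that an elliptic curve over a number field of degree~$d$ has $O(d\log\log d)$ torsion points. This is the conjectured order of magnitude, and it cannot be improved. The assumption on central zeros is not proved here.
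\medskip

AMS 2020 Mathematics Subject Classification 11G05 (primary), 11G18, 11F67 (secondary).
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Fix an integer $N\ge3$ and a group $G\subset\GL_2(\Z/N\Z)$ with $-1\in G$, and put $\mu(G)=[\GL_2(\Z/N\Z):G]$. We regard the modular curve $X_G$ as a connected curve over~$\Q$, even when it is not geometrically connected. Its Jacobian $J_G$ is $\Q$-isogenous to a product of abelian varieties $A_f$ attached to newforms of weight~$2$.

A newform $f$ with $L(f,1)=0$ will be called \textsl{forced} if its character is trivial and the sign of its functional equation is~$-1$, and \textsl{exceptional} otherwise. For a group $H\subset(\Z/n\Z)^\times$ containing $-1$, let $\rho(n,H)$ count the exceptional newforms of level dividing~$n$ whose character is trivial on~$H$. For $\theta>0$ we consider the following hypothesis.

\begin{quote}
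$\mathrm S(\theta)$: there is a constant $C$ such that $\rho(n,H)\le C\,[\SL_2(\Z):\Gamma_H(n)]^\theta$ for all $n$ and $H$.
\end{quote}

Our main result is that this hypothesis gives the optimal form of Merel's uniform boundedness theorem.

\begin{theorem}\label{torder}
Assume $\mathrm S(\theta)$ for some $\theta<1/4$. Then there is a constant $c$ such that every elliptic curve $E$ over a number field $K$ of degree $d$ satisfies
$$
|E(K)_\tors|\le c\,d\log\log 3d .
$$
\end{theorem}

By Breuer~\cite{Br10}, this order of magnitude is attained. For the order of a single point a weaker assumption is enough.

\begin{theorem}\label{tpoint}
Assume $\mathrm S(\theta)$ for some $\theta<1/2$. If $N$ is large enough and $E(K)$ has a point of order~$N$, then $\varphi(N)\le 6[K:\Q]$. If $E$ has no complex multiplication, then $\varphi(N)\le2[K:\Q]$.
\end{theorem}

Both theorems come from an unconditional inequality, valid for every~$G$, which requires some terminology. A divisor $Z$ on $X_G$ is \textsl{non-CM} if its support contains no cusp and no CM point. We write $\|Z\|$ for the sum of the absolute values of its coefficients at geometric points. It is \textsl{admissible} if it is defined over~$\Q$, has degree~$0$, and its class is torsion in every quotient $A_f$ of $J_G$ with $f$ forced.

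The scalar matrix $a\in(\Z/N\Z)^\times$ defines an automorphism $\dia a$ of $X_G$. A non-empty set $A$ of scalars is \textsl{free for~$Z$} if, whenever the part $Z_0$ of $Z$ lying in a fibre of $j$ is non-zero, the divisors $\dia aZ_0$ with $a\in A$ are linearly independent. The set $\{1\}$ is always free. Finally, $r(G)$ is the number of exceptional newforms occurring in $J_G$, counted without multiplicity, or $1$ if there are none.

\begin{theorem}\label{tmain}
Let $Z\ne0$ be an admissible non-CM divisor on $X_G$, let $A$ be free for $Z$, and put $r=r(G)$. Then
$$
\|Z\|\cdot r\Bigl(1+\frac r{|A|}\Bigr)(\log N)^4\ \ge\ c_0\,\mu(G)
$$
with an absolute constant $c_0>0$.
\end{theorem}

We prove this in Section~\ref{sproof}, using the material of Sections~\ref{shecke}--\ref{spig}. In Runge's method, as applied to $X_G$ by Bilu and Parent~\cite{BP11}, linear algebra provides a small modular unit vanishing at prescribed cusps. Here it provides a small Hecke operator vanishing at prescribed newforms, and no integrality condition is needed. Section~\ref{sspec} treats three particular groups, and Sections~\ref{sapp} and~\ref{sproj} contain the proofs of Theorems~\ref{torder} and~\ref{tpoint}.

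The bounds of Merel~\cite{Me96} and Parent~\cite{Pa99} grow at least exponentially with~$d$. Hindry and Silverman~\cite{HS99} obtained $O(d\log d)$ for integral~$j$, and Clark and Pollack~\cite{CP15} obtained $O(d\log\log d)$ for CM curves. For the expectation that CM curves are extremal see \cite{PY01,CCS13}. Yap~\cite{Ya26} has recently given a new proof of Merel's theorem. According to~\cite{Tu26}, Alp\"oge has announced a solution of Serre's uniformity problem, with the bound $O(d^4)$ for the primes concerned. We do not use that announcement.

The closest work is that of Derickx and Stoll~\cite{DS25}. From sparsity conjectures for newforms of prime level they deduce that a torsion \emph{prime} is at most $3d+1$ when $d$ is large. The general plan of our argument is theirs (see also~\cite{DKSS23}): annihilate the part of positive rank, annihilate the torsion, and compare with the gonality. What we add is a construction whose cost is only quadratic in the number of exceptional forms, the treatment of all levels, and the passage from one point to the whole torsion group by way of non-split Cartan curves.

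We stress that Theorems~\ref{torder} and~\ref{tpoint} are conditional. The usual heuristics suggest $\mathrm S(\theta)$ for every $\theta>0$, but we cannot prove it for any $\theta<1$. Unconditionally, we show that the bound $O(d\log\log d)$ can fail only if unforced central zeros are polynomially numerous in infinitely many levels. Rational points on $X_\ns^+(p)$ and $X_0^+(p)$ remain out of reach of the method, because all the newforms occurring there are forced.

\subsection{Notations, Conventions}

Newforms are normalized and have weight~$2$, and conjugate newforms are counted separately. The degree of an algebraic point is always its degree over~$\Q$. We put $\psi(n)=n\prod_{q\mid n}(1+1/q)$. The letters $\ell$ and $q$ denote primes. Implied constants are absolute up to the end of Section~\ref{sspec}. After that they may depend on $\theta$ and on the constant in $\mathrm S(\theta)$.

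\section{Hecke Operators on Non-CM Divisors}\label{shecke}

A non-cuspidal point of $X_G(\bar\Q)$ is the isomorphism class of a pair $(E,\alpha G)$, where $\alpha\colon(\Z/N\Z)^2\to E[N]$ is an isomorphism. For $\ell\nmid N$ we have
$$
T_\ell(E,\alpha G)=\sum_C(E/C,\phi_C\alpha G),
$$
where $C$ runs over the subgroups of order $\ell$ and $\phi_C$ is the quotient map. The $T_\ell$ and the $\dia a$ commute, are defined over~$\Q$, and preserve non-CM divisors. Also $\|T_\ell Z\|\le(\ell+1)\|Z\|$.

\begin{lemma}\label{linj}
Let $Z\neq0$ be a non-CM divisor and $\ell\nmid N$. Let $s$ be an integral combination of the $\dia a$ such that the supports of $sZ$ and $Z$ have the same image under~$j$. Let $t'$ be an integral combination of operators $\dia a$ and $\dia aT_{\ell'}$ with $\ell'\nmid \ell N$. Then $(T_\ell s+t')Z\ne0$.
\end{lemma}

\begin{proof}
All the operators preserve isogeny classes, so we may assume that $Z$ is supported in the class of one curve~$E_0$. For $E$ in this class let $\nu(E)$ be the $\ell$-adic valuation of the degree of a generator of $\mathrm{Hom}(E_0,E)\simeq\Z$. This is a distance in the tree of $\PGL_2(\Q_\ell)$. Isogenies of degree prime to $\ell$ preserve~$\nu$. An $\ell$-isogeny changes it by $\pm1$, and at most one subgroup of order $\ell$ of a given curve makes it decrease.

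Let $\nu_0$ be the maximum of $\nu$ on the support of~$Z$. By assumption it is attained at a point $x=(E,\alpha G)$ in the support of $sZ$. Choose an $\ell$-isogeny $\phi\colon E\to E_1$ with $\nu(E_1)=\nu_0+1$, and put $y=(E_1,\phi\alpha G)$. This point does not occur in $t'Z$.

Suppose that $y$ occurs in $T_\ell x'$, where $x'=(E',\alpha'G)$ and $\nu(E')\le\nu_0$. Then there is an $\ell$-isogeny $\phi'\colon E'\to E_1$ with $\phi'\alpha'G=\phi\alpha G$. The duals of $\phi$ and $\phi'$ both decrease~$\nu$, so they have the same kernel. Hence $\phi=\phi'\iota$ for an isomorphism $\iota\colon E\to E'$, and $x'=x$. The coefficient of $y$ in $(T_\ell s+t')Z$ is therefore a positive multiple of the coefficient of $x$ in $sZ$.
\end{proof}

\section{The Jacobian of $X_G$}\label{sjac}

The curve $X_G$ has $[(\Z/N\Z)^\times:\det G]$ geometric components, permuted transitively by $\gal(\bar\Q/\Q)$. A rational divisor of degree~$0$ thus has degree $0$ on each component, and defines a point of $J_G(\Q)$.

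By Eichler--Shimura theory, $J_G$ is isogenous to the product of its isotypic parts, one for each Galois orbit of newforms that occurs. The part belonging to $f$ is isogenous to a power of $A_f$. On it $T_\ell$ and $\dia a$ act through the coefficient field of $f$, as the Fourier coefficient $a_\ell(f)$ and the value at $a$ of the character of~$f$. We write $t(f)$ for the eigenvalue of an integral combination $t$ of such operators and their products. It is an algebraic integer. By Shimura~\cite{Sh77} the vanishing of $L(f,1)$ depends only on the Galois orbit of~$f$, so the sets of forced and of exceptional newforms are Galois-stable.

We need three known facts.

\begin{proposition}\label{pfacts}
\begin{enumerate}
\item\label{ikato} If $L(f,1)\ne0$, then $A_f(\Q)$ is finite.
\item\label{ies} If $q\nmid 2N$, then $\eta_q=T_q-1-q\dia q$ annihilates $J_G(\Q)_\tors$.
\item\label{igon} If $Z\ne0$ is a rational divisor of degree $0$ with trivial class in $J_G$, then $\|Z\|\ge\frac7{400}\mu(G)$.
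\end{enumerate}
\end{proposition}

\begin{proof}
Item~\ref{ikato} is Kato's theorem \cite[Corollary~14.3]{Ka04}.

The curve $X_G$ has good reduction at $q\nmid N$. Modulo $q$ we have $T_q=F+\dia qV$, where $F$ and $V$ are Frobenius and Verschiebung. On $J_G(\F_q)$ these act as $1$ and~$q$. Since $q>2$, reduction is injective on $J_G(\Q)_\tors$ \cite[Appendix]{Kz81}. This gives item~\ref{ies}.

In item~\ref{igon}, Galois transitivity shows that the restriction of $Z$ to each geometric component is non-zero. It is thus the divisor of a non-constant function. By Abramovich~\cite{Ab96} such a function has degree at least $\frac7{800}[\SL_2(\Z/N\Z):G\cap\SL_2(\Z/N\Z)]$. We count zeros and poles and sum over the components.
\end{proof}

\section{An Operator Vanishing at the Exceptional Forms}\label{spig}

\begin{proposition}\label{ppig}
Let $A$ be a non-empty set of scalars and $r=r(G)$. There is an operator
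$$
t=\sum_{a\in A}\sum_{\ell\nmid N}\epsilon_{a,\ell}\dia aT_\ell,
$$
with coefficients $\epsilon_{a,\ell}\in\{0,\pm1\}$ not all zero, such that $t(f)=0$ for every exceptional $f$ occurring in $J_G$, and
\begin{equation}\label{edeg}
\sum_{a,\ell}|\epsilon_{a,\ell}|(\ell+1)\ll r\Bigl(1+\frac r{|A|}\Bigr)(\log N)^3 .
\end{equation}
\end{proposition}

\begin{proof}
Put $k=\lceil c\,r\log N\rceil$, with an absolute constant $c\ge1$ to be chosen, and $\lambda=\lceil k/|A|\rceil$. The first $\lambda$ primes not dividing $N$ are bounded by some $L\ll\lambda\log(\lambda N)$. Select $k$ distinct pairs $(a,\ell)$ with $a\in A$ and $\ell$ among these primes, and form the $2^k$ subsums of the corresponding operators $\dia aT_\ell$.

All eigenvalues of these subsums have absolute value at most $2k\sqrt L$. Cut the complex plane into squares of side $1/2$, and record for each subsum the squares containing its eigenvalues at the exceptional forms. There are at most $(8k\sqrt L+2)^{2r}$ possible records. As $r\le N^4$, this number is at most $(cN)^{c_1r}$ with an absolute $c_1$, which is less than $2^k$ if $c$ is large enough.

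Two distinct subsums therefore have the same record. Their difference $t$ satisfies $|t(f)|<1$ for every exceptional $f$ in $J_G$. This set of forms is Galois-stable, so all conjugates of the algebraic integer $t(f)$ have absolute value less than~$1$. Hence $t(f)=0$. Finally, the left-hand side of~\eqref{edeg} is at most $k(L+1)\ll k(1+k/|A|)\log N$.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{sproof}

Take $t$ from Proposition~\ref{ppig}. Let $q$ be the least prime not dividing $2N$, so that $q\ll\log N$.

Consider the components of the class of $tZ$ in the isotypic parts of $J_G(\Q)\otimes\Q$. Those with $L(f,1)\ne0$ vanish by item~\ref{ikato} of Proposition~\ref{pfacts}. The forced ones vanish because $Z$ is admissible, and the exceptional ones by the choice of~$t$. So this class is torsion, and by item~\ref{ies} the class of $\eta_qtZ$ is trivial.

Write $t=\sum_\ell T_\ell s_\ell$ with $s_\ell=\sum_a\epsilon_{a,\ell}\dia a$, and choose $\ell$ with some $\epsilon_{a,\ell}\ne0$. Since $A$ is free for~$Z$, the supports of $s_\ell Z$ and $Z$ have the same image under~$j$. Lemma~\ref{linj} gives $tZ\ne0$. The same lemma, applied to $tZ$ with the prime $q$ and $s=1$, gives $\eta_qtZ\ne0$. Item~\ref{igon} and~\eqref{edeg} now yield
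$$
\mu(G)\ll\|\eta_qtZ\|\le(2q+2)\|tZ\|\ll\|Z\|\,r\Bigl(1+\frac r{|A|}\Bigr)(\log N)^4 ,
$$
as required.\qed

\begin{corollary}\label{caut}
Let $u$ be a $\Q$-automorphism of $X_G$ which preserves the non-CM points and acts trivially on the forced isotypic parts of $J_G$. Let $x$ be a non-CM point such that $ux$ is not a Galois conjugate of~$x$. Then
$$
\deg x\gg\frac{\mu(G)}{r(G)^2(\log N)^4}.
$$
\end{corollary}

\begin{proof}
If $D$ is the sum of the conjugates of $x$, then $uD-D$ is non-zero and admissible. Apply the theorem with $A=\{1\}$.
\end{proof}

\section{Special Cases: Three Groups}\label{sspec}

\subsection{The Borel Group}

The curve $X_0(q)$ has no oldforms, and the Atkin--Lehner involution $w_q$ acts on a newform by the opposite of its sign. Corollary~\ref{caut} therefore gives the following.

\begin{proposition}\label{pborel}
Let $q\ge3$, and let $E$ be a non-CM curve with an isogeny of degree $q$ over a field of degree~$d$. Then either $E$ is $q$-isogenous to one of its Galois conjugates, or $d\gg q\,r^{-2}(\log q)^{-4}$, where $r=1+\rho\bigl(q,(\Z/q\Z)^\times\bigr)$.\qed
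\end{proposition}

\subsection{The Stabilizer of a Torsion Subgroup}

Let $m\mid N$. We denote by $X(m,N)$ the curve $X_G$ classifying $(E,\pm(P,Q))$, where $P$ and $Q$ are independent points of orders $N$ and~$m$. Counting such pairs gives $\mu(G)\gg m\varphi(m)N^2$. Let $H_{m,N}\subset(\Z/mN\Z)^\times$ consist of the classes congruent to $\pm1$ modulo~$N$. We have
\begin{equation}\label{eindex}
[\SL_2(\Z):\Gamma_{H_{m,N}}(mN)]=\tfrac12\varphi(N)\psi(mN)\le mN^2 .
\end{equation}

\begin{proposition}\label{pscal}
Let $x$ be a non-CM point of $X(m,N)$ whose Galois orbit is not stable under all the $\dia a$. Then $\deg x\gg m\varphi(m)N^2r^{-2}(\log N)^{-4}$, where $r=1+\rho(mN,H_{m,N})$.
\end{proposition}

\begin{proof}
Forced newforms have trivial character, so Corollary~\ref{caut} applies to $u=\dia a$. It remains to check that $r(G)\le r$.

Let $X'$ classify the triples $(E,\pm P,\dia Q)$. The Weil pairing of $(N/m)P$ and $Q$ identifies $X(m,N)$ with $X'\times_\Q\mathrm{Spec}\,\Q(\zeta_m)$. The map
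$$
(E',P')\longmapsto\bigl(E'/\dia{NP'},\ \pm P',\ E'[m]/\dia{NP'}\bigr),
$$
where $P'$ has order $mN$, identifies $X_{H_{m,N}}(mN)$ with $X'$; compare \cite[Section~6]{BP11}. So $J_G$ is the Weil restriction from $\Q(\zeta_m)$ of the Jacobian of $X_{H_{m,N}}(mN)$, and its newforms are the twists of those of the latter curve by characters modulo~$m$. By \cite[Proposition~3.64]{Sh71} such a twist has level dividing $\mathrm{lcm}(mN,m^2)=mN$, and its character is again even and defined modulo~$N$.
\end{proof}

\subsection{The Non-Split Cartan Group}\label{ssns}

Let $m\ge3$. Fix a polynomial $X^2-\tau X+n\in\Z[X]$ which is irreducible modulo every prime dividing~$m$. The matrices $\beta\in M_2(\Z/m\Z)$ with this characteristic polynomial form a single conjugacy class $\mathcal B(m)$, with $m\varphi(m)$ elements. Their centralizers are the non-split Cartan subgroups. Thus $X_\ns(m)$ classifies pairs $(E,\beta)$, where $\beta\in\mathrm{End}(E[m])$ has this characteristic polynomial. It carries the involution $w(E,\beta)=(E,\tau-\beta)$.

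\begin{proposition}\label{pns}
Let $x$ be a non-CM point of $X_\ns(m)$ which is not conjugate to $wx$. Then $\deg x\gg m\varphi(m)r^{-2}(\log m)^{-4}$, where $r=1+\rho\bigl(m^2,(\Z/m^2\Z)^\times\bigr)$.
\end{proposition}

\begin{proof}
The curve is covered by $X(m,m)$ and its group contains the scalars. So its newforms have level dividing $m^2$ and trivial character.

We use the following local result \cite{Wa85,Pr96}. Let $\pi$ be an irreducible admissible infinite-dimensional representation of $\PGL_2(\Q_q)$, and $T$ the unramified non-split torus. Then $\dim\pi^T\le1$, and the non-trivial coset of $T$ in its normalizer acts on $\pi^T$ by the root number $\varepsilon(\pi,1/2)$.

Differentials on $X_\ns(m)$ are invariant under such a torus at every $q\mid m$, and $w$ acts through the non-trivial coset at each of these primes. Hence $w$ acts on the isotypic part of $f$ by the product of the finite root numbers of~$f$. The archimedean root number is $-1$, so $w$ acts trivially when $f$ is forced. (For prime $m$ this is the familiar consequence of Chen's isogeny~\cite{Ch98}.) Corollary~\ref{caut} applies.
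\end{proof}

\section{An Application: Torsion over Number Fields}\label{sapp}

For CM curves, Theorem~\ref{torder} holds unconditionally by~\cite{CP15}, and the inequality $\varphi(N)\le6[K:\Q]$ by \cite{Si88,PY01}. We assume from now on that $E$ has no complex multiplication, and put $d=[K:\Q]$.

\paragraph{Proof of Theorem~\ref{tpoint}}
Let $x_1\in X_1(N)(K)$ be the given point. Let $H\subset(\Z/N\Z)^\times$ be the stabilizer of its Galois orbit, and put $\Delta=(\Z/N\Z)^\times/H$ and $k=|\Delta|$. Let $D$ be the sum of the conjugates of the image of $x_1$ in $X_H(N)$. The group $(\Z/N\Z)^\times/\pm1$ acts freely on the non-CM points of $X_1(N)$. Hence $\deg x_1=\frac12|H|\deg D$, and the divisors $\dia aD$ with $a\in\Delta$ have disjoint supports.

Suppose that $\varphi(N)>2d$. Then $\deg D<k$, and in particular $k\ge2$. Choose $u\ne1$ in~$\Delta$. The divisor $Z=\dia uD-D$ is admissible and $0<\|Z\|<2k$.

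Remove from $\Delta$ one element of each coset of the group generated by~$u$, and call the remaining set~$A$. Then $|A|\ge k/2$. A non-zero $s\in\Z[\Delta]$ supported on $A$ is not $u$-invariant, so $s(u-1)\ne0$. As the translates of $D$ are disjoint, $s(u-1)D_0\ne0$ for every non-zero part $D_0$ of~$D$. Thus $A$ is free for~$Z$, and Theorem~\ref{tmain}, with $\mu(G)=k\psi(N)$, gives
$$
\bigl(r+r^2/k\bigr)(\log N)^4\gg\psi(N).
$$
By hypothesis $r\ll(k\psi(N))^\theta$. Since $k\le\psi(N)$ and $2\theta<1$, both $r$ and $r^2/k$ are $O(\psi(N)^{2\theta})$. So $N$ is bounded.\qed

\bigskip

For Theorem~\ref{torder} we need one more statement, to be proved in Section~\ref{sproj}. Choose a model of $E$ over $\Q(j)$, where $j=j(E)$. Let $K_m$ be the extension of $\Q(j)$ cut out by the projective representation $\gal(\bar\Q/\Q(j))\to\PGL_2(\Z/m\Z)$ on $E[m]$. It does not depend on the model.

\begin{theorem}\label{tproj}
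Assume $\mathrm S(\theta)$ for some $\theta<1/4$. Then $[K_m:\Q]\gg m$, uniformly in the non-CM curve~$E$.
\end{theorem}

\paragraph{Proof of Theorem~\ref{torder} (assuming Theorem~\ref{tproj})}
Write $E(K)_\tors\simeq\Z/m\Z\times\Z/N\Z$ with $m\mid N$. We may assume that $N\ge3$. We obtain a point $x$ of $X(m,N)$ of degree at most $d$, and we claim that
\begin{equation}\label{eclaim}
d\gg m\varphi(N).
\end{equation}
If the Galois orbit of $x$ is not stable under the scalars, then Proposition~\ref{pscal} and~\eqref{eindex} give
$$
d\gg\varphi(m)(mN^2)^{1-2\theta}(\log N)^{-4}\gg mN,
$$
because $1-2\theta>1/2$ and $\varphi(m)\gg m/\log N$.

If the orbit is stable, it is a union of orbits of the scalars, each with $\varphi(N)/2$ elements. Consider the map which retains only $E$ and the basis $((N/m)P,Q)$ of $E[m]$ up to scalars. It is defined over $\Q$, is constant on the orbits of the scalars, and sends $x$ to a point with residue field $K_m$. Hence $d\ge\frac12\varphi(N)[K_m:\Q]$, and~\eqref{eclaim} follows from Theorem~\ref{tproj}.

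Now $mN\ll dN/\varphi(N)\ll d\log\log N$. Since $\varphi(N)\ll d$, we have $\log\log N\ll\log\log3d$.\qed

\section{The Degree of $K_m$}\label{sproj}

We keep the notation of Subsection~\ref{ssns}, and say that $g\in\GL_2(\Z/m\Z)$ \textsl{inverts} $\beta\in\mathcal B(m)$ if $g\beta g^{-1}=\tau-\beta$. We shall see that, when $K_m$ is small, every $\beta$ is inverted by some element of the Galois image. The next lemma shows that one element cannot invert many.

\begin{lemma}\label{lconic}
Assume that $g$ inverts some $\beta_0\in\mathcal B(m)$. Put $\delta=-\det g$ and $\kappa=2\beta_0-\tau$. Then $g$ has trace zero, and the elements of $\mathcal B(m)$ inverted by $g$ are the
$$
\beta=\beta_0+s\kappa+v\kappa g\qquad(s,v\in\Z/m\Z,\quad s^2+s=\delta v^2).
$$
This conic is smooth. It has $q-\leg\delta q$ points modulo an odd prime $q\mid m$, and at most $4$ modulo~$2$.
\end{lemma}

\begin{proof}
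The ring $O=(\Z/m\Z)[\beta_0]$ is an \'etale quadratic algebra, $(\Z/m\Z)^2$ is free of rank one over it, and $g$ is antilinear. Hence $g$ has trace zero, $g^2=\delta$, and $M_2(\Z/m\Z)=O\oplus Og$. The matrix $\beta=x+yg$ has trace $x+\bar x$ and determinant $x\bar x-\delta y\bar y$, and $g\beta g^{-1}=\bar x+\bar yg$. So $g\beta g^{-1}=\tau-\beta$ means that $x+\bar x=\tau$ and $y+\bar y=0$.

The unit $\kappa$ generates the module of elements of $O$ of trace zero. Thus $x=\beta_0+s\kappa$ and $y=v\kappa$, and then $\det\beta=n-\kappa^2(s^2+s-\delta v^2)$. For odd $q$ the conic can be written $(2s+1)^2-4\delta v^2=1$, which gives its smoothness and the count. Modulo $2$ the derivative in $s$ is a unit.
\end{proof}

\paragraph{Proof of Theorem~\ref{tproj}}
Put $e=[\Q(j):\Q]$, and let $\Gamma\subset\PGL_2(\Z/m\Z)$ be the projective image, so that $[K_m:\Q]=e|\Gamma|$. We may assume that $m$ is large and that $e|\Gamma|\le m$.

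All the points $(E,\beta)$ of $X_\ns(m)$ are defined over $K_m$. The lower bound of Proposition~\ref{pns} is $\gg m^{2-4\theta}(\log m)^{-7}$, which exceeds $m$ for large~$m$. So $(E,\beta)$ is conjugate to $(E,\tau-\beta)$, necessarily by an automorphism fixing~$j$. In other words,
\begin{equation}\label{ecover}
\text{every $\beta\in\mathcal B(m)$ is inverted by some $g\in\Gamma$.}
\end{equation}

\subparagraph{Partitioning the primes.}
Let $c\ge100$ be a large constant, and let $S_0$ be the set of primes $q\mid m$ with $q\le ce^3$. For any other $q\mid m$ consider the reduction $\Gamma_q\subset\PGL_2(\F_q)$. By~\eqref{ecover} and Lemma~\ref{lconic} it has at least $(q^2-q)/(q+1)>60$ elements. By Dickson's classification \cite[Section~2]{Se72} we can distribute these primes into three disjoint sets as follows.
\begin{itemize}
\item For $q\in S_1$, the group $\Gamma_q$ contains $\PSL_2(\F_q)$.
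\item For $q\in S_2$, it lies in a Borel subgroup or in the normalizer of a split Cartan subgroup.
\item For $q\in S_3$, it normalizes a non-split Cartan subgroup $\F_q[\beta_q]^\times$, where $\beta_q\in\mathcal B(q)$.
\end{itemize}

If $q\in S_2$, then $E$ has a $q$-isogeny over a field of degree at most $2e<2(q/c)^{1/3}$. For $c$ large, Proposition~\ref{pborel} shows that $E$ is $q$-isogenous to a conjugate. On the group of those $\sigma\in\gal(\bar\Q/\Q)$ for which $E^\sigma$ is isogenous to $E$, the degree of an isogeny $E\to E^\sigma$ defines a homomorphism to $\Q^\times/\Q^{\times2}$. Its value depends only on $j^\sigma$, so its image has at most $e$ elements. Therefore $2^{|S_2|}\le e$.

Let $q_1$ be the largest prime in $S_1$, or $1$ if $S_1$ is empty. The bound on $|S_2|$ and Mertens' estimate give
\begin{equation}\label{emertens}
\Pi:=\prod_{q\in S_0\cup S_1\cup S_2}\Bigl(1-\frac1q\Bigr)\gg\frac1{\log(2e)\log(2q_1)} .
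\end{equation}

\subparagraph{Counting.}
For $q\in S_3$ put $\kappa_q=2\beta_q-\tau$. Call an element of $\mathcal B(q)$ \textsl{special} if it commutes with $\beta_q$ or is inverted by $\kappa_q$. There are at most $2+(q+1)$ special elements, which leaves at least $(q-3)(q+1)$ others. Let $\mathcal B'$ consist of the $\beta\in\mathcal B(m)$ that are not special modulo any $q\in S_3$. With $\Pi'=\prod_{q\in S_3}(1-3/q)$ we have
\begin{equation}\label{elower}
|\mathcal B'|\ge m^2\,\Pi\,\Pi' .
\end{equation}

For $g\in\Gamma$ let $i(g)$ be the number of elements of $\mathcal B'$ inverted by~$g$. Put $\delta=-\det g$, which is well defined modulo squares. Assume that $i(g)>0$, and let $q\in S_3$. Modulo $q$ the element $g$ has trace zero and normalizes $\F_q[\beta_q]^\times$. It is not proportional to $\kappa_q$, since it inverts a non-special element. So it inverts~$\beta_q$, and we may apply Lemma~\ref{lconic} modulo $q$ with $\beta_0=\beta_q$. The special points of the conic are the two with $v=0$ and the $1+\leg{-\delta}q$ with $2s+1=0$. Hence $g$ inverts exactly $q-3-\leg\delta q-\leg{-\delta}q$ non-special elements of $\mathcal B(q)$. Lifting points on the smooth conic, we find for every $g\in\Gamma$
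\begin{equation}\label{eupper}
i(g)\le2m\,\Pi'\,\Phi(\delta),
\end{equation}
where
$$
\Phi(\delta)=\prod_{q\mid m,\ q\notin S_3\cup\{2\}}\Bigl(1-\frac{\leg\delta q}q\Bigr)\prod_{q\in S_3}\Bigl(1-\frac{\leg\delta q+\leg{-\delta}q}{q-3}\Bigr).
$$

As $\delta$ runs over $(\Z/m\Z)^\times$, the factors of $\Phi$ are independent, have mean $1$, and are $1+O(1/q)$. So $\Phi^2$ has mean $\prod_q(1+O(q^{-2}))\ll1$. The determinant of the Galois representation is the cyclotomic character, whose image has index at most~$e$. Hence the mean of $\Phi(\delta)^2$ over $\Gamma$ is $O(e)$.

Moreover, $i(g)=0$ unless $g$ has trace zero, and the proportion of such elements in $\Gamma$ is $O(1/q_1)$, as one sees by reducing modulo~$q_1$. From \eqref{ecover}, \eqref{elower}, \eqref{eupper} and the Cauchy--Schwarz inequality we obtain
$$
m^2\,\Pi\,\Pi'\le\sum_{g\in\Gamma}i(g)\ll m\,\Pi'\,|\Gamma|\,(e/q_1)^{1/2}.
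$$
Together with~\eqref{emertens}, this gives
$$
[K_m:\Q]=e|\Gamma|\gg m\,\frac{(eq_1)^{1/2}}{\log(2e)\log(2q_1)}\gg m ,
$$
and the theorem is proved.\qed

\end{document}
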